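# Exact transverse spin strength of large quantum dots at filling factor one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the transverse spin response of a large, fully polarized quantum dot from the complete many-electron Hamiltonian of the lowest Landau level, with no mean-field or particle-hole approximation. For the Coulomb interaction and a neutralizing background, we prove that the strength of every multipole concentrates on lines given by the Neumann problem of the disc as the electron number $N$ grows. This happens although the spin waves couple to the gapless edge. To leading order, the dipole mode lies $0.531\,e^2/(\epsilon\ell N)$ above the Zeeman energy and carries 98.7% of the strength. The result comes with error bounds and extends to screened interactions and additional convex confinement.

## I. Introduction

Depolarized inelastic light scattering gives access to the spin density excitations of a quantum dot (QD) [1]. In a fully polarized dot of radius $R$, the transverse ones are produced by the operators

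$$F=\sum_j f(\mathbf r_j/R)\,\sigma_j^- .\tag{1}$$

For constant $f$, Larmor's theorem puts all the strength at the Zeeman energy $E_z$. For other $f$, the response depends on the interaction and on the edge.

Lipparini, Barranco, Emperador, Pi and Serra [2] studied the dipole case within time-dependent current density functional theory. For $N=210$ electrons at filling factor $\nu=1$, they found that one peak slightly above $E_z$ takes almost all the strength. From two sum rules they obtained the mean energy

$$\bar\omega=E_z+\frac{\omega_c}{N+1},\tag{2}$$

where $\omega_c$ is the cyclotron frequency. This average mixes low and high energy peaks, so it fixes neither the position nor the weight of the collective mode.

Without an edge, the spin waves of the filled lowest Landau level (LLL) are known exactly, because the states with one reversed spin contain a single particle-hole pair [3]. In a dot they may contain any number of additional pairs at the edge, and the available descriptions are approximate:

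- Oaknin and co-workers constructed accurate trial states for the maximum density droplet (MDD) [4,5]. They also proposed Bessel-function spin waves with a Neumann boundary condition and tested them for 30 electrons (see Sec. VI of Ref. [6]).
- Karlhede, Lejnell and Sondhi [6] used time-dependent Hartree-Fock (TDHF) theory and argued that it is adequate at long wavelengths. They found that the Neumann condition emerges for the "ideal edge", where a background cancels the Hartree potential, but not for a generic edge potential.
- Hansson and Viefers [7] obtained corresponding boundary conditions from an effective theory. The Neumann condition continues to be used as an approximation [8].

The Bessel form of the modes is therefore not our proposal. What we add is a proof that it gives the positions and weights of the lines in the exact many-electron strength function. We know of no earlier error bound for this problem.

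The difficulty is that a direct estimate of the coupling to the edge gives $N^{-3/4}$, which exceeds the spacing $N^{-1}$ of the lines. We overcome it by writing the Hamiltonian as a sum of squares plus a diagonal term. This also yields a lower bound on the exact spin-flip spectrum.

## II. Results

We measure lengths in units of the magnetic length $\ell$ and energies in units of $e^2/\epsilon\ell$. The LLL orbitals are $\phi_k\propto z^ke^{-|z|^2/4}$ with $k\ge0$. We write $b\phi_k=\sqrt k\,\phi_{k-1}$ and $\hat k=b^\dagger b$. The MDD state $\Omega$ has spin-up electrons in the orbitals $k<N$, density $\rho_0$, and radius $R=\sqrt{2N}$. We denote the projector on these orbitals by $P$.

The Hamiltonian is the LLL projection of

$$H=\sum_{i<j}v(|\mathbf r_i-\mathbf r_j|)-\sum_j(v*\rho_0)(\mathbf r_j)+\sum_jW(\hat k_j/N)+E_zN_\downarrow .\tag{3}$$

The second term is the background of the ideal edge. The function $W$ is fixed, smooth and convex on $[0,\infty)$. It may vanish, and a linear $W$ is a parabolic potential.

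We assume that $v$ is a nonzero superposition of Gaussians $e^{-sr^2}$ with positive weights, and that $v(r)\le C/r$. This includes $1/r$, $(r^2+d^2)^{-1/2}$ and $e^{-r/d}/r$. The bulk spin-wave dispersion [3] is $E_z+\alpha q^2+\dots$, where

$$\alpha=\frac14\int\frac{d^2q}{(2\pi)^2}\,q^2\,\hat v(q)\,e^{-q^2/2}.\tag{4}$$

For $v=1/r$ one has $\alpha=\frac14\sqrt{\pi/2}$.

The state $\Omega$ is an exact eigenstate, because it is the only polarized state of minimal angular momentum. Call its energy $E_0$. Fix an integer $m$ and a smooth function $f=f(r)e^{im\varphi}$ whose derivatives grow at most polynomially. The strength function is

$$S(\omega)=\sum_\lambda|\langle\lambda|F|\Omega\rangle|^2\,\delta(\omega-E_\lambda+E_0),$$

where $\lambda$ runs over the exact LLL eigenstates. Only the sector with one reversed spin and excess angular momentum $m$ contributes. This sector is finite dimensional, and on it we set $K=H-E_0-E_z$.

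On functions $\psi=\psi(r)e^{im\varphi}$ in the unit disc, define

$$\mathcal L=-\alpha\nabla^2+2mW'(r^2),\qquad\psi'(1)=0 .\tag{5}$$

Let $\varepsilon_n$ be its eigenvalues, which are simple. Let $\psi_n$ be its eigenfunctions, normalized in the scalar product $(f,g)=\pi^{-1}\int_{r<1}\bar fg\,d^2r$.

**Theorem.** *The total strength is $N(f,f)+O(N^{1/2})$. For each $n$ and all $0<w\le1$,*

$$\left|\frac1N\int_{|R^2(\omega-E_z)-\varepsilon_n|\le w}S(\omega)\,d\omega-|(\psi_n,f)|^2\right|\le C\left(w+\frac{N^{-1/8}}{w}\right).\tag{6}$$

Here and below, constants may depend on $v$, $W$, $m$, $n$ and the fixed functions involved, but not on $N$ or $w$. We take $N$ large.

With $w=N^{-1/16}$, Eq. (6) shows that there is a line at $E_z+\varepsilon_n/R^2$ whose width is negligible compared with the line spacing. The $\psi_n$ are complete, so these lines exhaust the strength as $N\to\infty$.

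We first collect the one-body formulas needed in the proof. Let

$$U=U_\xi=e^{\bar\zeta b^\dagger-\zeta b},\qquad\zeta=(\xi_x+i\xi_y)/\sqrt2,$$

be the magnetic translation by $\xi$. The projected pair interaction is $\int d\mu\,U^\dagger\otimes U$, with

$$d\mu=\hat v(\xi)\,e^{-\xi^2/2}\,\frac{d^2\xi}{(2\pi)^2}.$$

By our assumption on $v$, the measure $\mu$ is a positive mixture, of finite total mass, of the Gaussians $\gamma_t=(2\pi t)^{-1}e^{-\xi^2/2t}d^2\xi$ with $0<t<1$.

The matrix elements $U_{kl}$ are real for real $\zeta$ and satisfy $|U_{kl}|=|U_{lk}|$. Rotating $\xi$ by an angle $\tau$ multiplies them by $e^{-i(k-l)\tau}$. From $U^\dagger\hat kU=\hat k+\zeta b+\bar\zeta b^\dagger+|\zeta|^2$ we get, for $k\le N$,

$$\sum_l(l-k)^{2j}|U_{kl}|^2\le C_j(1+|\xi|)^{4j}N^j .\tag{7}$$

For $j=1$ the sum equals $(2k+1)|\zeta|^2+|\zeta|^4$. Chebyshev's inequality then gives

$$\sum_{k<N\le a}|U_{ka}|^2\le CR\,(|\xi|+\xi^2).\tag{8}$$

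Let $T_g$ be the LLL projection of $g(\mathbf r/R)$. Then $\|T_g\|\le\sup|g|$ and $UT_gU^\dagger=T_{g(\cdot-\xi/R)}$. For smooth $g=g(r)e^{im\varphi}$ and $k\le N$,

$$(T_g)_{k+m,k}=g\big(\sqrt{k/N}\big)+O(N^{-1/2}).\tag{9}$$

Indeed, $|\phi_k\phi_{k+m}|$ is concentrated on a ring of radius $\sqrt{2k}$ and width $O(1)$, and its integral is $1-O(1/(k+1))$. Moreover $g(r)=O(r)$ when $m\ne0$.

For a one-body operator $A$, put $\Psi[A]=\sum_jA_j\sigma_j^-\Omega$. Its norm is the Hilbert-Schmidt norm of $AP$. We abbreviate $\Psi_g=\Psi[T_g]$. Equation (9) implies

$$\langle\Psi_g,\Psi_{g'}\rangle=N(g,g')+O(N^{1/2}),\tag{10}$$

which proves the first statement of the theorem. It also implies that changing $g$ smoothly outside the disc changes $\Psi_g$ by a vector of norm $O(1)$.

### A. Lower bound on the spin-flip spectrum

Let $D=D_\xi$ be the part of $U$ that lowers $k$. That is, $D_{kl}=U_{kl}$ for $k<l$, and $D_{kl}=0$ otherwise. The operator $\hat D=\sum_jD_j$ annihilates $\Omega$. This is the highest-weight condition of Cappelli, Trugenberger and Zemba [9].

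Up to a constant, the first two terms of Eq. (3) equal $\frac12\int d\mu\,\delta\rho^\dagger\delta\rho$, where $\delta\rho=\sum_jU_j-\mathrm{Tr}\,PU$. Split $U$ into its lowering, diagonal and raising parts. The cross terms vanish on integration over the direction of $\xi$. Next write $\hat D\hat D^\dagger=\hat D^\dagger\hat D+[\hat D,\hat D^\dagger]$. The one-body operator $\int d\mu\,[D,D^\dagger]$ is diagonal, with entries

$$\chi_k=\int d\mu\sum_l\mathrm{sgn}(l-k)\,|U_{kl}|^2 .$$

We obtain the exact decomposition

$$K=\Gamma^\dagger\Gamma+\Lambda,\qquad\Gamma^\dagger\Gamma=\int d\mu\,\hat D^\dagger\hat D,\tag{11}$$

$$\Lambda=\frac12\Big\|\sum_kU_{kk}\,\delta n_k\Big\|_\mu^2+\sum_k\Big(\frac{\chi_k}2+W(k/N)\Big)\delta n_k .\tag{12}$$

Here $\Gamma$ maps a state $\Psi$ to the family $\{\hat D_\xi\Psi\}$, normed in $L^2(\mu)$. The quantity $\delta n_k$ is the occupation of orbital $k$, summed over spin, minus its value in $\Omega$. Thus $\Lambda$ is diagonal in the basis of Slater determinants. We shall show that

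$$K\ge\Gamma^\dagger\Gamma-C/N .\tag{13}$$

Define $\Delta_k=U_{k+1,k+1}-U_{kk}$, regarded as an element of $L^2(\mu)$, and $c_k=\|\Delta_k\|_\mu^2$. We need three properties.

**(a)** $\chi_k-\chi_{k+1}=c_k$.

Take $\zeta$ real, so that $[b,U]=[b^\dagger,U]=\zeta U$. In components,

$$\sqrt{k+1}\,U_{k+1,l}=\sqrt l\,U_{k,l-1}+\zeta U_{kl},\qquad\sqrt{k+1}\,U_{kl}=\sqrt{l+1}\,U_{k+1,l+1}+\zeta U_{k+1,l}.$$

Multiply the first relation by $U_{k+1,l}$ and the second by $U_{kl}$, and subtract. The sum over $l\le k$ telescopes to

$$\sum_{l\le k}(U_{k+1,l}^2-U_{kl}^2)=-U_{kk}U_{k+1,k+1}.$$

By unitarity, the integrands of $\chi_k$ and $\chi_{k+1}$ are, respectively,

$$1+U_{kk}^2-2\sum_{l\le k}U_{kl}^2\qquad\text{and}\qquad1-U_{k+1,k+1}^2-2\sum_{l\le k}U_{k+1,l}^2 .$$

Their difference is therefore $\Delta_k^2$.

**(b)** $c_k$ decreases with $k$, and $|\langle\Delta_i,\Delta_j\rangle_\mu|\le C(1+i+j)^{-3/2}$.

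It suffices to treat $\mu=\gamma_t$ with a constant independent of $t$. Put $p=t/(1+t)<\frac12$, $\bar p=1-p$ and $y=\bar p+pe^{i\tau}$. The diagonal elements are Laguerre functions, $U_{kk}=e^{-|\zeta|^2/2}L_k(|\zeta|^2)$, and

$$\langle U_{kk},U_{ll}\rangle_{\gamma_t}=\bar p\int_0^{2\pi}\frac{d\tau}{2\pi}\,y^k\,\bar y^{\,l}.\tag{14}$$

To verify this, multiply by $u^ku'^l$ and sum over $k,l$. Both sides give $[1+t-u-u'+(1-t)uu']^{-1}$.

Consequently $\langle\Delta_i,\Delta_j\rangle$ is $\bar p$ times the average of $|1-y|^2y^i\bar y^j$. Here

$$|1-y|^2=4p^2\sin^2(\tau/2),\qquad|y|^2=1-4p\bar p\sin^2(\tau/2).$$

Monotonicity of $c_k$ follows from $|y|\le1$. The average is bounded by $Cp^2[1+p(i+j)]^{-3/2}\le C(1+i+j)^{-3/2}$.

**(c)** $\|U_{ll}-U_{kk}\|_\mu^2\ge\sum_{k\le i<l}c_i$ for $k\le l$.

The difference between the two sides is $2\sum_{k\le i<l}\langle\Delta_i,\,U_{ll}-U_{i+1,i+1}\rangle$. We show that each term is nonnegative, again for $\mu=\gamma_t$.

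Equation (14) equals $\bar p$ times the probability that two independent binomial variables, with $k$ and $l$ trials and success probability $p$, coincide. Let $\pi_i$ be the law of the difference of two such variables with $i$ trials each. It is symmetric and log-concave, hence unimodal. If $Y$ is binomial with $j=l-i\ge1$ trials, then

$$\langle\Delta_i,U_{ll}\rangle=p\bar p\;\mathbb E\,[\pi_i(Y-1)-\pi_i(Y)]\ \ge\ -p\bar p\,[\pi_i(0)-\pi_i(1)]\,\bar p^{\,j-1}(\bar p-jp).$$

We have dropped the nonnegative terms with $Y\ge2$, so equality holds for $j=1$. Since $\bar p^{\,j-1}(\bar p-jp)\le\bar p-p$, the value at $j=1$ is the smallest. This proves (c).

**Proof of Eq. (13).** For a Slater determinant in our sector, let $s_k=\sum_{l>k}\delta n_l$. Then $\sum_ks_k=m$. Summation by parts and (a) give

$$\Lambda=\frac12\Big\|\sum_ks_k\Delta_k\Big\|_\mu^2+\sum_ks_kg_k,\qquad g_k=W\Big(\frac{k+1}N\Big)-W\Big(\frac kN\Big)-\frac{c_k}2 .\tag{15}$$

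By convexity of $W$ and (b), $g_k$ is nondecreasing.

Let $k_\downarrow$ be the orbital of the reversed spin, and let $k_1<N$ be the lowest empty spin-up orbital. Write $s=s'+s''$, where

$$s'_k=\mathbf 1_{k\ge k_1}-\mathbf 1_{k\ge k_\downarrow}.$$

For $k<N$, the integer $s''_k$ counts the spin-up holes other than $k_1$ in orbitals up to $k$. For $k\ge N$, it counts the spin-up electrons above $k$. Hence $s''$ is nonnegative, vanishes for $k\le k_1$, and is nondecreasing on $0\le k<N$. Think of it as $s''_k$ unit weights at each site $k$. For $m>0$, its $m$ highest units (or all of them, if there are fewer) lie at $k\ge N-m$.

*Case $k_\downarrow\ge k_1$.* Both $s'$ and $s''$ are nonnegative, and together they have $m$ units. The $W$ term in Eq. (15) is therefore at least $-C/N$. The remaining terms that involve only $s'$ have a nonnegative sum, by (c). Each term involving $s''$ has an index of at least $N-m$, so it is $O(N^{-3/2})$ by (b).

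*Case $k_\downarrow<k_1$.* Drop the square in Eq. (15). Now $s'$ consists of negative units, all lying below the units of $s''$. Each pair of a negative and a positive unit contributes a nonnegative amount, because $g_k$ is nondecreasing.

- If $m\le0$, then $|m|$ negative units remain unpaired. Each contributes $-g_k\ge-C/N$.
- If $m>0$, leave the $m$ highest positive units unpaired. Each contributes $g_k\ge g_{N-m}\ge-C/N$.

This proves Eq. (13). For $W=0$, the same argument gives $K\ge-CN^{-3/2}$, and $K\ge0$ when $m\le0$. Thus, at the ideal edge, no state of the sector lies below the Larmor level on the scale $1/N$, however many pairs it contains.

### B. Spin waves and the edge

Let $\psi=\psi(r)e^{im\varphi}$ be smooth on the closed disc, with $\psi'(1)=0$. Extend it to a smooth function of compact support with the same angular dependence. We claim that

$$K\Psi_\psi=R^{-2}\Psi_{\mathcal L\psi}+\mathcal E+\Gamma^\dagger\Phi,\qquad\|\mathcal E\|^2\le CN^{-5/4},\qquad\|\Phi\|^2\le CN^{-1/4}.\tag{16}$$

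The coupling to the edge goes into $\Gamma^\dagger\Phi$, which Eq. (13) will control. Measuring a residual through a flux in this way is the idea of the complementary energy method [10].

Put $A=T_\psi$ and $\eta=N^{-1/4}$. Let $\theta$ be the diagonal operator whose entries $\theta_k$ equal 1 for $k\le(1-2\eta)N$, vanish for $k\ge(1-\eta)N$, and are linear in between. Since $\hat D\Omega=0$, we have $\hat D\Psi[A]=\Psi\big[[D,A]\big]$. Define

$$\Phi_\xi=\Psi\big[[D,A](1-\theta)\big].$$

The entries of $[D,A]$ are a subset of those of $[U,A]$, and $\|[U,A]\|\le C|\xi|/R$. Only $O(\eta N)$ occupied columns contribute, so $\|\Phi\|^2\le C\eta$, as claimed.

What remains is

$$K\Psi_\psi-\Gamma^\dagger\Phi=\Lambda\Psi[A]+\int d\mu\,\hat D^\dagger\,\Psi\big[[D,A]\theta\big].\tag{17}$$

On a single spin flip $k\to k+m$, the operator $\Lambda$ takes the value $d_k+h_k$, where

$$d_k=\tfrac12\|U_{k+m,k+m}-U_{kk}\|_\mu^2+\tfrac12(\chi_{k+m}-\chi_k),\qquad h_k=W\Big(\frac{k+m}N\Big)-W\Big(\frac kN\Big).$$

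We regard $d$ and $h$ as diagonal operators. Splitting $U$ into its three parts and using the Jacobi identity gives

$$\int d\mu\,(A-UAU^\dagger)=\frac12\int d\mu\,[U^\dagger,[U,A]]=\int d\mu\,[D^\dagger,[D,A]]+Ad .$$

Commuting $\hat D^\dagger$ through to $\Omega$, we find that Eq. (17) equals

$$\Psi\Big[\int d\mu\,(A-UAU^\dagger)\,\theta+Ad(1-\theta)+Ah\Big]+\Psi[Z]+X,\qquad Z=\int d\mu\,[D,A][D^\dagger,\theta].\tag{18}$$

The last term contains two particle-hole pairs:

$$X=\sum_{k,l<N\le a}\ \sum_{k'}t_{ak}^{k'l}\,c^\dagger_{k'\downarrow}c_{l\uparrow}c^\dagger_{a\uparrow}c_{k\uparrow}\Omega,\qquad t_{ak}^{k'l}=\theta_l\int d\mu\,\overline{U_{ka}}\,[U,A]_{k'l}.\tag{19}$$

We could write $U$ in place of $D$ here because the angular integration selects the lowering part. We now estimate the three terms of Eq. (18).

**The bulk term.** Taylor's formula gives, in operator norm,

$$\int d\mu\,(A-UAU^\dagger)=-\alpha R^{-2}\,T_{\nabla^2\psi}+O(R^{-3}).$$

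Removing the factor $\theta$ changes $O(\eta N)$ entries of size $R^{-2}$, at a cost $O(N^{-5/4})$ in squared norm. By (a) and (b), the entries of $Ad(1-\theta)$ are $O(N^{-3/2})$. By Eq. (9), the entries of $Ah$ agree with those of $R^{-2}T_{2mW'(r^2)\psi}$ to $O(N^{-3/2})$. The first term of Eq. (18) is therefore $R^{-2}\Psi_{\mathcal L\psi}$, within the error allowed for $\mathcal E$.

**The cutoff term.** The only nonzero entries of $Z$ are

$$Z_{k+m,k}=\int d\mu\sum_{l>k}[U,A]_{k+m,l}\,\overline{U_{kl}}\,(\theta_k-\theta_l).\tag{20}$$

If $k<(1-3\eta)N$, only $l-k\ge\eta N$ contributes. Equation (7) with $j=3$ then gives $Z_{k+m,k}=O(N^{-5/4})$, which is negligible.

Now let $(1-3\eta)N\le k<N$. By Eq. (7) with $j=1$, the vector with components $U_{kl}(\theta_k-\theta_l)$ has norm at most $C(1+|\xi|)^2/(\eta R)$. Expanding the commutator,

$$[U,A]=-\frac{\sqrt2}R\big(\zeta\,T_{\partial\psi}+\bar\zeta\,T_{\bar\partial\psi}\big)U+O(\xi^2/R^2).$$

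The radial parts of $\partial\psi$ and $\bar\partial\psi$ are $\frac12(\psi'\pm m\psi/r)$. The boundary condition enters at this point: since $\psi'(1)=0$, they equal $\pm\frac m2\psi(1)+O(\eta)$ in this layer.

By Eq. (9), row $k+m$ of $[U,A]$ is therefore $m\psi(1)/2N$ times row $k$ of

$$(\bar\zeta b^\dagger-\zeta b)\,U=\xi\cdot\nabla_\xi U,$$

up to a remainder of norm $C(\eta|\xi|/R+\xi^2/R^2)$. The remainder contributes $O(1/N)$ to Eq. (20). The phase of $U_{kl}$ is constant along rays, so the leading part contributes

$$\frac{m\psi(1)}{4N}\int d\mu\;\xi\cdot\nabla_\xi\sum_{l>k}|U_{kl}|^2(\theta_k-\theta_l).$$

Integrating by parts and using $|\nabla\cdot(\xi\gamma_t)|\le C\gamma_{2t}$, we bound this by $C/(N\eta R)\le C/N$. There are $O(\eta N)$ such entries, so $\|\Psi[Z]\|^2\le CN^{-5/4}$.

**The two-pair term.** Antisymmetrizing in $k$ and $l$ gives $\|X\|^2\le2\sum|t_{ak}^{k'l}|^2$. The amplitudes are linear in $v$. With a smooth cutoff, write $v=v_<+v_>$, where $v_<$ vanishes for $r>\eta R/4$ and $v_>$ vanishes for $r<\eta R/8$.

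In the amplitude for $v_<$, one electron ends in an orbital $a\ge N$. The other starts in orbital $l$ or $l+m$, with $l\le(1-\eta)N$. The radii of these orbitals differ by at least $\eta R/2-O(1)$, so the amplitude is $O(e^{-c\sqrt N})$. By conservation of angular momentum, only polynomially many amplitudes are nonzero. This part is negligible.

For $v_>$, use the Fourier representation $A=\int d^2\xi'\,\beta(\xi')U_{\xi'}$, in which $\int|\xi'|\,|\beta|\,d^2\xi'\le C/R$. The commutator $[U_\xi,U_{\xi'}]$ equals $U_{\xi+\xi'}$ times a factor of modulus at most $|\xi||\xi'|$. Also,

$$\Big\|\int u(\xi)\,U_\xi\,d^2\xi\Big\|_{\rm HS}^2=2\pi\int|u|^2\,d^2\xi .$$

Minkowski's inequality in $\xi'$ then yields

$$\sum_{k',l}|t_{ak}^{k'l}|^2\le\frac C{R^2}\int d^2\xi\,|\hat v_>(\xi)|^2\,\xi^2e^{-\xi^2}|U_{ka}|^2 .$$

Summing over $k<N\le a$ with Eq. (8), we obtain

$$\sum|t|^2\le\frac CR\int d^2\xi\,|\hat v_>|^2|\xi|^3\le\frac CR\,\|\nabla v_>\|_2\,\|\nabla^2v_>\|_2\le\frac C{R(\eta R)^3}=O(N^{-5/4}).$$

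We used that the $j$th derivatives of $v$ are $O(r^{-j-1})$, which follows from its Gaussian representation and $v\le C/r$. This completes the proof of Eq. (16).

### C. Strength functions

We can now prove Eq. (6). Put $\mathcal K=R^2K$. By Eq. (13), there is a constant $C_0$ such that $\mathcal K+C_0\ge1+R^2\Gamma^\dagger\Gamma$. Hence, for each $\psi$ as in Sec. II B, Eq. (16) gives

$$\big\|(\mathcal K+C_0)^{-1/2}\,(\mathcal K\Psi_\psi-\Psi_{\mathcal L\psi})\big\|\le R^2\|\mathcal E\|+R\|\Phi\|\le CN^{3/8}.\tag{21}$$

Let $\Pi$ be the spectral projector of $\mathcal K$ on $[\varepsilon_n-w,\varepsilon_n+w]$. On the rest of the spectrum, $(E+C_0)^{1/2}/|E-\varepsilon_n|\le C/w$. Taking $\psi=\psi_n$ in Eq. (21), we find

$$\|(1-\Pi)\Psi_{\psi_n}\|\le CN^{3/8}/w .$$

By the Fredholm alternative,

$$f=(\psi_n,f)\,\psi_n+(\mathcal L-\varepsilon_n)g$$

in the disc, for a smooth $g$ with $g'(1)=0$. Equations (10) and (21) give

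$$\|\Pi\,\Psi_{(\mathcal L-\varepsilon_n)g}\|\le\|\Pi(\mathcal K-\varepsilon_n)\Psi_g\|+CN^{3/8}\le C\big(w\sqrt N+N^{3/8}\big).$$

Combining the two estimates,

$$\big\|\Pi\Psi_f-(\psi_n,f)\Psi_{\psi_n}\big\|\le C\sqrt N\,\big(w+N^{-1/8}/w\big).$$

The integral in Eq. (6) is $\|\Pi\Psi_f\|^2$. Using Eq. (10) once more completes the proof of the theorem.

For $W=0$ the lines are explicit. Take the multipole $f=r^{|m|}e^{im\varphi}$ with $m\ne0$. Then $\psi_n\propto J_{|m|}(x_nr)e^{im\varphi}$, where $x_n$ is the $n$th positive zero of $J'_{|m|}$. At these zeros,

$$\int_0^1r^{|m|+1}J_{|m|}(x_nr)\,dr=\frac{|m|\,J_{|m|}(x_n)}{x_n^2},\qquad\int_0^1rJ_{|m|}^2(x_nr)\,dr=\frac{x_n^2-m^2}{2x_n^2}\,J_{|m|}^2(x_n).$$

The energies and the limiting fractions of the total strength are therefore

$$\omega_n=E_z+\frac{\alpha x_n^2}{2N}+o(N^{-1}),\qquad\frac{|(\psi_n,f)|^2}{(f,f)}=\frac{4m^2(|m|+1)}{x_n^2(x_n^2-m^2)} .\tag{22}$$

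For the dipole operator $\sum_jx_j\sigma_j^-$, the components $m=\pm1$ give the same lines. With the Coulomb interaction, the first three are:

| $n$ | $x_n$ | $N(\omega_n-E_z)$, in $e^2/\epsilon\ell$ | Fraction of strength |
|---|---|---|---|
| 1 | 1.841 | 0.531 | 98.74% |
| 2 | 5.331 | 4.45 | 1.03% |
| 3 | 8.536 | 11.4 | 0.15% |

The dominance of the lowest mode found in Ref. [2] thus survives all correlations within the LLL, but it does not become complete as $N\to\infty$. A nonzero $W$ in general splits the two circular polarizations, through the term $2mW'$ in Eq. (5).

The dot of Ref. [2] has $N=210$ and $B=10.28$ T, so that $E_z\simeq0.262$ meV. With $\epsilon=12.4$, one has $e^2/\epsilon\ell\simeq14.5$ meV. The leading term of Eq. (22) then gives $\omega_1\simeq0.30$ meV. Reference [2] reports about 0.30 meV when its valence space is restricted to the lowest Landau bands, 0.27 meV without that restriction, and 0.35 meV from Eq. (2). This comparison is only indicative, since the confinements differ and we have not evaluated the constant in Eq. (6).

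### D. Sum rules

The difference between Eqs. (2) and (22) has a simple origin. In the MDD, the total strength of the unprojected dipole operator is $N(N+1)/2$. The guiding center contributes $N^2/2$ and the cyclotron motion contributes $N/2$. In the strong-field limit the latter lies at $\omega_c$, and by itself it produces the term $\omega_c/(N+1)$. The shift of the collective mode is instead set by exchange.

One can remove the cyclotron part by projecting the sum rule, as in the single mode approximation [11]. Take $W=0$ and $m=1$. By property (a), $d_k=0$, so $\Lambda$ annihilates $\Psi[b^\dagger]$. Using $[U,b^\dagger]=-\zeta U$ in Eq. (11), we obtain the mean energy for every $N$:

$$\bar\omega_{\rm LLL}-E_z=\frac1{N(N+1)}\int d\mu\,|\zeta|^2\Big(\|PUP\|_{\rm HS}^2+\sum_{k<N}U_{kk}^2\Big).\tag{23}$$

By Eq. (8), and since $U_{kk}\to0$ as $k\to\infty$ for $\xi\ne0$, this equals $(2\alpha/N)[1+o(1)]$. For the Coulomb interaction the leading term is $0.627/N$.

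Even the projected sum rule therefore overestimates the shift of the collective mode, by the factor $4/x_1^2\simeq1.18$. The excess comes from the 1.3% of the strength in the higher lines.

## III. Summary

We have determined the exact transverse spin strength of a large $\nu=1$ dot in the LLL, on the energy scale $1/N$. Each multipole concentrates on the lines of the boundary problem (5), with the weights and error bounds of Eq. (6). The gapless edge neither shifts nor broadens these lines at this order. For the dipole mode, this replaces the mean energy of Ref. [2] by the position and weight of the peak itself. It also establishes, for the ideal edge and at leading order, the Neumann description discussed in Refs. [5,6].

The theorem concerns a fixed multipole and a fixed line as $N\to\infty$, and we do not claim that its exponents are optimal. It does not exclude levels of vanishing strength, or fine structure within a line. Landau level mixing is not included. Neither are additional edge potentials that vary on the scale of $\ell$, for which a different boundary condition is expected [6,7].
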